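\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{\bf Lemma}
\newtheorem{Corollary}{\bf Corollary}
\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Maximal Leakage\\ for Secrets of Every Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal leakage is the largest amount of min-entropy that a randomized function $U$ of $X$ can lose when $Y$ is observed. Issa, Wagner, and Kamath showed that it equals Sibson's mutual information $I_\infty(X;Y)$. Here the worst case is determined for every entropy rate of $U$. For $n$ independent copies of any finite pair $(X,Y)$, the least value of $H_\infty(U|Y^n)$ subject to $H_\infty(U)\ge nR$ is shown to be $n(R-L(R))+O(\log n)$, where $L$ is a single-letter concave function whose maximum is $I_\infty(X;Y)$. The limit is extended to arbitrary measurable spaces with no regularity assumption, and it yields the leakage rates of deterministic functions and of functions with few values. Side information is then considered. The form of conditional maximal leakage that Issa \emph{et al.} left uncharacterized is shown to be additive and to be given by a linear program. Finally, for a Gaussian source with Gaussian side information, the whole trade-off is computed, using a hypercontractive inequality that compares two noise levels.
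\end{abstract}

\section{Introduction}

How much of a secret can an observation give away, if we know how hard the secret was to guess beforehand? Let $X$ be the input of a side channel, $Y$ its output, and $U$ a \emph{secret}, that is, a finite-valued randomized function of $X$. Write
\[
H_\infty(U)=-\log\max_u P_U(u),\qquad H_\infty(U|Y)=-\log\sup_{\hat u(\cdot)}\Pr(U=\hat u(Y)),
\]
with natural logarithms. The main theorem of Issa, Wagner, and Kamath~\cite[Theorem~1]{IWK} states that, on finite alphabets,
\begin{equation}\label{eq:IWK}
\cL(X\to Y):=\sup_{U-X-Y}\big\{H_\infty(U)-H_\infty(U|Y)\big\}
=\log\sum_y\max_{x:P_X(x)>0}P_{Y|X}(y|x)=I_\infty(X;Y).
\end{equation}
This assigns the same worst-case loss to every secret, which leaves several common situations unresolved:
\begin{itemize}
\item A key may be short compared with the trace that the adversary records. Over $n$ independent samples, \eqref{eq:IWK} allows a loss of $nI_\infty(X;Y)$, which can exceed the entropy of the key.
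\item The secret may be a deterministic function of the data, whereas the secret that attains \eqref{eq:IWK} is in general randomized.
\item The measurement may be Gaussian, in which case maximal leakage is infinite~\cite{IWK}.
\item The adversary may already hold a noisy view of $X$, which has lowered the entropy of the secret before $Y$ arrives.
\end{itemize}
We are therefore led to ask:
\begin{center}
If a secret starts with $r$ nats of min-entropy, how many is it certain to keep?
\end{center}

\subsection{Common Bounds on the Guessing Probability}

Two kinds of bounds take the initial entropy into account. The first goes back to Arimoto's converse~\cite{Arimoto} and uses Sibson's information of order $\alpha>1$ (see~\cite{EGI,LCGR}):
\begin{equation}\label{eq:sibson}
H_\infty(U)-H_\infty(U|Y^n)\le \frac1\alpha H_\infty(U)+\Big(1-\frac1\alpha\Big)nI_\alpha(X;Y).
\end{equation}
The second uses hypercontractivity. Neither answers the question, even for the simplest channel.

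\begin{Example}\label{ex:intro}
Let $X$ be a uniform bit and let $Y$ be its output through a BSC with parameter $p\in(0,1/2)$. The hypercontractive argument of Bogdanov and Mossel~\cite{BM} gives
\begin{equation}\label{eq:BM}
H_\infty(U)-H_\infty(U|Y^n)\le \frac{1-2p}{1-p}\,H_\infty(U).
\end{equation}
Every secret thus keeps a fixed fraction of its entropy. Yet \eqref{eq:sibson} permits a total loss whenever $H_\infty(U)\le nI(X;Y)$. On the other hand, \eqref{eq:BM} is weaker than \eqref{eq:IWK} when $H_\infty(U)/n$ is large.
\end{Example}

\subsection{Contributions}

{\bf The leakage at every entropy.} We show that secrets of entropy rate $R$ can lose exactly $L(R)$ nats per sample, where $L$ is the single-letter function in~\eqref{eq:L} (cf.~Theorem~\ref{thm:main}). The upper bound holds at every blocklength, including $n=1$, and is tight up to $O(\log n)$. The quantity in \eqref{eq:IWK} is the maximum of $L$. When no output has two most likely inputs, we also find the exact rate at which this maximum is reached (cf.~Corollary~\ref{cor:prop}).

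{\bf Restricted secrets and general alphabets.} Deterministic functions of $X^n$ leak at rate exactly $L(H_\infty(X))$, and secrets with $e^{nR}$ values at rate $L(R)$ (cf.~Theorem~\ref{thm:det}). A dual formula for $L$ holds on arbitrary measurable spaces, with no assumption of absolute continuity or countable generation (cf.~Theorem~\ref{thm:general}).

{\bf Side information.} The conditional maximal leakage of~\cite{IWK} lets the secret depend on the side information $Z$. The version with the Markov chain $U-X-(Y,Z)$ is raised there, after Definition~6, and is not characterized. We express it as a linear program and show that it is additive (cf.~Theorem~\ref{thm:side} and Corollary~\ref{cor:side}).

{\bf The Gaussian side channel.} For Gaussian $(X,Y,Z)$ we solve both problems together, and obtain the trade-off between $H_\infty(U|Z^n)$ and $H_\infty(U|Y^n)$ at every rate (cf.~Theorem~\ref{thm:gauss}). The converse rests on an extension of Nelson's inequality to two noise levels (cf.~Lemma~\ref{lem:two}).

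\subsection{Related Work}

Guessing-based leakage measures were developed in computer security by Smith~\cite{Smith} and Braun \emph{et al.}~\cite{Braun}. Later extensions of \eqref{eq:IWK} change the adversary's payoff, as in maximal $\alpha$-leakage~\cite{Liao}, maximal $g$-leakage~\cite{KSK}, and guesswork leakage~\cite{KMP}, or condition on the outcome~\cite{PML}. They retain a supremum over secrets of all entropies. We keep the original payoff and fix the entropy.

Our problem can also be read as the generation of common randomness without communication. Bogdanov and Mossel~\cite{BM}, Chan \emph{et al.}~\cite{CMN}, and Guruswami and Radhakrishnan~\cite{GR} study the agreement probability for particular sources when the number of samples is unlimited. That regime corresponds to $R\to0$, whereas we treat positive rates and all sources. Liu \emph{et al.}~\cite{LCCV} use Brascamp--Lieb inequalities, with general reference measures, to prove strong converses for common randomness, and our converse follows this method. Converses based on R\'enyi contraction appear in~\cite{HE}. Yu~\cite{Yu} obtains sharp exponents for the probability of a single pair of sets. For guessing, exponentially many such pairs must be placed disjointly in both alphabets, and this constraint determines our formula. Its form resembles the exponent of Dueck and K\"orner~\cite{DK}.

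The minimax step in Theorem~\ref{thm:side} is a multiplicative version of Le Cam's randomization criterion~\cite{LeCam}. The same duality relates robustness to state discrimination for quantum measurements~\cite{OB}. Our part is to realize its dual variables as a secret. Other borrowed tools are credited where they are used.

\subsection{Outline}

Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:var} treats restricted secrets, side information, and general alphabets. Section~\ref{sec:gauss} solves the Gaussian case, and Section~\ref{sec:disc} describes what remains open.

\section{Maximal Leakage at a Given Entropy}\label{sec:main}

We use the threat model of~\cite{IWK}, with one addition.
\begin{itemize}
\item The adversary sees $Y$ and makes one guess at a secret $U$ with $U-X-Y$.
\item The designer does not know $P_{U|X}$, but knows that $H_\infty(U)\ge r$.
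\end{itemize}

\begin{Definition}[Maximal Leakage at Entropy $r$]
For a joint distribution $P_{XY}$ and $r\ge0$, let
\[
\cL_r(X\to Y)=\sup_{U-X-Y:\ H_\infty(U)\ge r}\big\{r-H_\infty(U|Y)\big\}.
\]
\end{Definition}

Thus $r-\cL_r(X\to Y)$ is the best guarantee on the entropy that remains.

\begin{Remark}
We often specify only part of a secret, namely functions $g_u=P_{U|X}(u|\cdot)$ with $\sum_u g_u\le1$. We then \emph{pad} it by dividing the remaining probability evenly among $N$ new labels. Whatever is observed, each new label has conditional probability at most $1/N$, and $N$ can be as large as we like. This is a variant of the shattering construction of~\cite{IWK}.
\end{Remark}

\begin{Lemma}\label{lem:basic}
For any $P_{XY}$:
\begin{enumerate}
\item $0\le\cL_r(X\to Y)\le r$.
\item Replacing $X$ or $Y$ by a function of itself cannot increase $\cL_r(X\to Y)$.
\item $\cL_r(X\to Y)$ is nondecreasing in $r$ and tends to $\cL(X\to Y)$ as $r\to\infty$.
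\end{enumerate}
\end{Lemma}

See Appendix~\ref{app:main} for the proof. Throughout, $(X^n,Y^n)$ denotes $n$ independent copies of $(X,Y)$.

The answer has a primal and a dual form. For the first, let the alphabets be finite and write $W=P_{Y|X}$. Let $Q=Q_{AXY}$ range over distributions with a finite auxiliary variable $A$ and $Q_{XY}\ll P_{XY}$. No Markov condition is imposed. Put
\[
I_X=I_Q(A;X),\quad I_Y=I_Q(A;Y),\quad D_X=D(Q_X\|P_X),\quad D_W=D(Q_{Y|AX}\|W|Q_{AX}),
\]
and, with $[x]^+=\max\{x,0\}$, define
\begin{equation}\label{eq:L}
L(R)=\max_Q\Big\{I_Y-D_W-\big[D_X+\max\{I_X,I_Y\}-R\big]^+\Big\}.
\end{equation}

The dual form makes sense on any alphabets. Call a function a \emph{test function} if it is measurable and lies between two positive constants, and write $\mu(g)=\int g\,d\mu$. Let $\Delta=\{(s,t):s,t\ge0,\ s+t\le1\}$. For $(s,t)\in\Delta$ and $\beta=1-s-t$, let $\Lambda_{s,t}$ be the infimum of $\log C$ over all constants $C$ and probability measures $\mu$ on $\mathcal X$ and $\nu$ on $\mathcal Y$ such that
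\begin{equation}\label{eq:BL}
\E\big[f(X)^\beta g(X)^t h(Y)^{1-t}\big]\le C\,P_X(f)^\beta\,\mu(g)^t\,\nu(h)^{1-t}
\end{equation}
for all test functions $f,g,h$. The infimum of the empty set is $+\infty$. Define
\begin{equation}\label{eq:dual}
\overline L(R)=\inf_{(s,t)\in\Delta}\big\{(s+t)R+\Lambda_{s,t}\big\}.
\end{equation}

\begin{Theorem}\label{thm:main}
For every $P_{XY}$ on finite alphabets there is a constant $c$ such that, for all $n\ge1$ and $R\ge0$,
\[
nL(R)-c\log(n+1)\le\cL_{nR}(X^n\to Y^n)\le nL(R).
\]
Moreover, $L(R)=\overline L(R)$, and the maximum in \eqref{eq:L} is attained with $|\mathcal A|\le|\mathcal X|+|\mathcal Y|+2$.
\end{Theorem}

We first record how the theorem refines \eqref{eq:IWK}. For $y\in\mathrm{supp}(Y)$, let $x^\star(y)$ maximize $W(y|x)$ over $x\in\mathrm{supp}(X)$, and set
\[
\nu^\star(y)=W(y|x^\star(y))\,e^{-I_\infty(X;Y)},\qquad
R^\star=\sum_y\nu^\star(y)\log\frac1{P_X(x^\star(y))}.
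\]

\begin{Corollary}\label{cor:prop}
For every $P_{XY}$ on finite alphabets:
\begin{enumerate}
\item $L$ is concave and nondecreasing, and $0\le L(R)\le\min\{R,I_\infty(X;Y)\}$.
\item Every secret satisfies $H_\infty(U)-H_\infty(U|Y)\le L(H_\infty(U))$.
\item $L(R)=I_\infty(X;Y)$ for $R\ge R^\star$. If each $x^\star(y)$ is unique, then $L(R)<I_\infty(X;Y)$ for $R<R^\star$.
\end{enumerate}
\end{Corollary}

\begin{Example}[cf.~Example~\ref{ex:intro}]\label{ex:bsc}
For a uniform bit and a BSC with parameter $p\in(0,1/2)$, we have $R^\star=\log2$ and
\[
L(R)=\min_{1/2\le\lambda\le1}\big\{2(1-\lambda)R+\log N_\lambda\big\},
\]
where
\[
N_\lambda=2^{2\lambda-1}\max_{0\le\delta\le1}\Big\{(1-p)\big(\delta^{2\lambda}+(1-\delta)^{2\lambda}\big)+2p\,\delta^\lambda(1-\delta)^\lambda\Big\}.
\]
\end{Example}

The corollary and the example are proved in Appendix~\ref{app:main}.

\subsection{Comparison with Related Bounds}

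\subsubsection{Sibson information} Take $t=0$ and $s=1/\alpha$. H\"older's inequality gives
\[
\E[f(X)^{1-s}h(Y)]\le P_X(f)^{1-s}\sum_y h(y)\Big(\sum_xP_X(x)W(y|x)^{\alpha}\Big)^{1/\alpha},
\]
so $\Lambda_{s,0}\le(1-s)I_\alpha(X;Y)$. The edge $t=0$ of $\Delta$ therefore yields \eqref{eq:sibson}, and the vertex $s=t=0$ yields the upper bound in \eqref{eq:IWK}.

\subsubsection{Hypercontractivity} With $\mu=P_X$, $\nu=P_Y$, $f=g$, and $C=1$, inequality \eqref{eq:BL} is a hypercontractive inequality. This choice gives the bounds that are proportional to $R$, such as \eqref{eq:BM}. Theorem~\ref{thm:main} shows that freeing the constant and the two measures makes the family tight for every source and rate.

\subsection{Proof of Theorem~\ref{thm:main}}

We prove the upper bound in terms of $\overline L$, show that $\overline L\le L$, and then construct secrets that achieve $L$.

\begin{Lemma}\label{lem:conv}
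On arbitrary alphabets, $\cL_{nR}(X^n\to Y^n)\le n\overline L(R)$.
\end{Lemma}

\begin{IEEEproof}
Suppose \eqref{eq:BL} holds with $C,\mu,\nu$. Then it holds for $(X^n,Y^n)$ with $C^n,\mu^n,\nu^n$. To see this, condition on the first $n-1$ pairs and apply \eqref{eq:BL} to the last one. This replaces $f,g,h$ by their integrals in the last coordinate against $P_X,\mu,\nu$. These are again test functions, so induction applies.

Let $H_\infty(U)\ge nR$, let $\hat u$ be an estimator, and put $g_u=P_{U|X^n}(u|\cdot)$ and $h_u=\ind\{\hat u(\cdot)=u\}$. For $\delta>0$ we have $g_uh_u\le(g_u+\delta)^{\beta+t}(h_u+\delta)^{1-t}$. Hence
\begin{align*}
\Pr(U=\hat u(Y^n))
&\le C^n(e^{-nR}+\delta)^\beta\sum_u\mu^n(g_u+\delta)^t\,\nu^n(h_u+\delta)^{1-t}\\
&\le C^n(e^{-nR}+\delta)^\beta(1+\delta|\mathcal U|),
\end{align*}
where the second step uses H\"older's inequality and $\sum_ug_u=\sum_uh_u=1$. Letting $\delta\to0$ gives $nR-H_\infty(U|Y^n)\le n\big((s+t)R+\log C\big)$.
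\end{IEEEproof}

Now let the alphabets be finite, and discard the symbols of probability zero. Define
\[
J_{s,t}(Q)=I_Y-D_W-s(I_X+D_X)-t(I_Y+D_X).
\]

\begin{Lemma}\label{lem:dual}
The maximum in \eqref{eq:L} is attained with $|\mathcal A|\le|\mathcal X|+|\mathcal Y|+2$, and
\[
\overline L(R)\le\min_{(s,t)\in\Delta}\max_Q\big\{(s+t)R+J_{s,t}(Q)\big\}=L(R).
\]
\end{Lemma}

\begin{IEEEproof}
Let $\mathcal K$ be the convex hull of the vectors $\big(q_X,q_Y,H(q_X),H(q_Y),D(q\|P_{XY})\big)$ over distributions $q\ll P_{XY}$. It is compact and has dimension at most $|\mathcal X|+|\mathcal Y|+1$. Its points are the vectors
\[
\big(Q_X,\ Q_Y,\ H_Q(X|A),\ H_Q(Y|A),\ D(Q_{XY|A}\|P_{XY}|Q_A)\big),
\]
and Carath\'eodory's theorem gives the bound on $|\mathcal A|$. The last entry equals $I_X+D_X+D_W$. Hence $I_X,I_Y,D_X,D_W$ are continuous functions on $\mathcal K$.

For $\mu,\nu$ of full support, consider
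\begin{align*}
\Phi(Q,\mu,\nu)&=\beta D(Q_{X|A}\|P_X|Q_A)+tD(Q_{X|A}\|\mu|Q_A)+(1-t)D(Q_{Y|A}\|\nu|Q_A)\\
&\qquad-D(Q_{XY|A}\|P_{XY}|Q_A)\\
&=J_{s,t}(Q)+tD(Q_X\|\mu)+(1-t)D(Q_Y\|\nu).
\end{align*}
The first expression shows that $\Phi$ is affine on $\mathcal K$. The second shows that it is convex in $(\mu,\nu)$ and that $J_{s,t}=\inf_{\mu,\nu}\Phi$. In particular, $J_{s,t}$ is concave on $\mathcal K$.

We use Sion's theorem~\cite{Sion}: the supremum and infimum of a continuous concave--convex function on a product of convex sets, one of them compact, may be exchanged. It gives
\begin{equation}\label{eq:minimax}
\inf_{\mu,\nu}\max_Q\Phi(Q,\mu,\nu)=\max_QJ_{s,t}(Q).
\end{equation}

Next we pass to \eqref{eq:BL} by the entropy duality of~\cite{CC}. Given test functions $f,g,h$, let $q\propto P_{XY}f^\beta g^th^{1-t}$. Then
\begin{align*}
\log\E[f^\beta g^th^{1-t}]
&=\beta\,\E_q\log f+t\,\E_q\log g+(1-t)\E_q\log h-D(q\|P_{XY})\\
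&\le\beta\log P_X(f)+t\log\mu(g)+(1-t)\log\nu(h)+\Phi(q,\mu,\nu).
\end{align*}
Here $A$ is constant, and we used $\E_q\log g\le\log\mu(g)+D(q_X\|\mu)$ and its two analogues. Together with \eqref{eq:minimax}, this yields $\Lambda_{s,t}\le\max_QJ_{s,t}(Q)$, which is the inequality in the lemma.

Finally, $(s+t)R+J_{s,t}(Q)$ is concave on $\mathcal K$ and affine in $(s,t)$, so Sion's theorem applies again. The minimum over $\Delta$ is attained at a vertex, and equals
\begin{equation}\label{eq:three}
I_Y-D_W+\min\{0,\ R-I_X-D_X,\ R-I_Y-D_X\}.
\end{equation}
This is the objective in \eqref{eq:L}.
\end{IEEEproof}

The construction turns a family of sets that are disjoint on average into a secret and an estimator. It uses the correlated sampling of Kleinberg and Tardos~\cite{KT} and Holenstein~\cite{Hol}.

\begin{Lemma}\label{lem:sample}
On arbitrary alphabets, let $B$ be a random index independent of $(X,Y)$. Let $g_b(x)$ and $h_b(y)$ be jointly measurable with values in $[0,1]$. Suppose that $\E g_B(x)\le1/m$ and $\E h_B(y)\le1/m$ for all $x,y$, and put $V=m\,\E[g_B(X)h_B(Y)]$. Then there are finitely many functions $\bar g_u\ge0$, each bounded above by some $g_b$, and an estimator $\hat u$, such that
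\[
\sum_u\bar g_u\le1\qquad\text{and}\qquad\sum_u\E\big[\bar g_u(X)\ind\{\hat u(Y)=u\}\big]\ge V/3.
\]
\end{Lemma}

\begin{IEEEproof}
Assume $V>0$ and draw independent copies $B_1,\dots,B_N$ of $B$. In round $u$, one party accepts with probability $g_{B_u}(X)$, and the other independently accepts with probability $h_{B_u}(Y)$. Each outputs the first round in which it accepts, if there is one.

Given $(X,Y)=(x,y)$, the rounds are independent and identically distributed. Both parties accept with probability $\gamma=\E[g_B(x)h_B(y)]$, and at least one accepts with probability $\pi\le2/m$. They output the same round with probability $\gamma\sum_{i=0}^{N-1}(1-\pi)^i$, which increases to a limit of at least $m\gamma/2$. By monotone convergence, the overall agreement probability exceeds $V/3$ for large $N$.

Fix indices $b_1,\dots,b_N$ that do at least this well, and set $\bar g_u=g_{b_u}\prod_{i<u}(1-g_{b_i})$. The second party's randomized rule can be replaced by a deterministic one without loss.
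\end{IEEEproof}

We can now finish the proof. Let $Q$ be a joint type with denominator $n$ and $Q_{XY}\ll P_{XY}$. Write $T_A,T_X,T_Y$ for its type classes, and $T_{X|A}(a)$, $T_{Y|A}(a)$, $T_{XY|A}(a)$ for the conditional type classes of a sequence $a\in T_A$. Put
\[
m_X=\frac{|T_X|}{|T_{X|A}(a)|},\qquad m_Y=\frac{|T_Y|}{|T_{Y|A}(a)|},\qquad
\theta=\min\Big\{1,\ \frac{m_X}{m_Y},\ \frac{e^{-nR}m_X}{P_X^n(T_X)}\Big\}.
\]
Let $B$ be uniform on $T_A$, and let $g_a=\theta\,\ind_{T_{X|A}(a)}$ and $h_a=\ind_{T_{Y|A}(a)}$. By permutation symmetry,
\[
\E h_B(y)\le\frac1{m_Y},\qquad \E g_B(x)\le\frac\theta{m_X}\le\frac1{m_Y},\qquad
P_X^n(g_a)=\frac{\theta P_X^n(T_X)}{m_X}\le e^{-nR}.
\]
Apply Lemma~\ref{lem:sample} with $m=m_Y$ and pad. The resulting secret has $H_\infty(U)\ge nR$ and
\[
e^{-H_\infty(U|Y^n)}\ge\tfrac13\,m_Y\,\theta\,P_{XY}^n\big(T_{XY|A}(a)\big).
\]

By the method of types~\cite[Ch.~2]{CK}, the logarithms of $m_X$, $m_Y$, $P_X^n(T_X)$, and $P_{XY}^n(T_{XY|A}(a))$ are within $O(\log(n+1))$ of
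\[
nI_X,\qquad nI_Y,\qquad -nD_X,\qquad -n(I_X+D_X+D_W),
\]
respectively. Substituting, $nR-H_\infty(U|Y^n)$ is at least $n$ times \eqref{eq:three}, less $O(\log(n+1))$.

An optimal $Q$ with $|\mathcal A|\le|\mathcal X|+|\mathcal Y|+2$ is within $1/n$, entrywise, of a type whose support is no larger. Passing to this type changes each of $I_X,I_Y,D_X,D_W$ by $O(\log(n+1)/n)$. All constants depend only on $P_{XY}$. With Lemmas~\ref{lem:conv} and~\ref{lem:dual}, we obtain
\[
nL(R)-c\log(n+1)\le\cL_{nR}(X^n\to Y^n)\le n\overline L(R)\le nL(R).
\]
Dividing by $n$ and letting $n\to\infty$ shows that $L=\overline L$. \hfill$\blacksquare$

\section{Maximal Leakage at a Given Entropy: Variations and Extensions}\label{sec:var}

We now restrict the class of secrets, give the adversary side information, and remove the finiteness of the alphabets.

\subsection{Deterministic Secrets and Secrets with Few Values}

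\begin{Definition}[Restricted Maximal Leakage]
Let $\cL^{\det}(X\to Y)$ be the supremum in \eqref{eq:IWK} over deterministic functions $U$ of $X$. Let $\cL^{[k]}(X\to Y)$ be the supremum over secrets with at most $k$ values.
\end{Definition}

\begin{Theorem}\label{thm:det}
On finite alphabets, with the argument $(X\to Y)$ omitted,
\[
\cL_{H_\infty(X)}-\log2\le\cL^{\det}\le\cL_{H_\infty(X)},\qquad
\cL_{\log k}-\log2\le\cL^{[k]}\le\cL_{\log k}.
\]
Consequently,
\[
\lim_{n\to\infty}\frac1n\cL^{\det}(X^n\to Y^n)=L(H_\infty(X)),\qquad
\lim_{n\to\infty}\frac1n\cL^{[\lceil e^{nR}\rceil]}(X^n\to Y^n)=L(R).
\]
\end{Theorem}

If the maximizers $x^\star(y)$ are unique, Corollary~\ref{cor:prop} then tells us when randomization is needed in \eqref{eq:IWK}. Deterministic secrets attain the rate $I_\infty(X;Y)$ if and only if every $x^\star(y)$ is a mode of $P_X$.

\begin{IEEEproof}
The two classes of secrets satisfy $H_\infty(U)\le H_\infty(X)$ and $H_\infty(U)\le\log k$, respectively. The upper bounds follow from the monotonicity in Lemma~\ref{lem:basic}.

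Given a secret with $H_\infty(U)\ge\log k$, merge its labels into $k$ groups, always adding the next label to the lightest group. Each group ends with probability at most $2/k$, and merging cannot lower the probability of a correct guess. This proves the lower bound on $\cL^{[k]}$.

For $\cL^{\det}$ we use the rounding theorem of Shmoys and Tardos~\cite{ST}. It states that a fractional assignment of jobs to machines can be made integral without increasing a given linear cost, while increasing each load by at most the largest job size. Let $H_\infty(U)\ge H_\infty(X)$ and let $\hat u$ be optimal. Regard $x$ as a job of size $P_X(x)$, $u$ as a machine, and $P_{U|X}$ as the assignment. Let the cost of assigning $x$ to $u$ be $\Pr(X=x,\hat u(Y)\ne u)$. Rounding gives a deterministic secret that is guessed at least as often as $U$, and whose values have probability at most $2e^{-H_\infty(X)}$.

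The limits follow from Theorem~\ref{thm:main} and the continuity of $L$, which is $1$-Lipschitz by \eqref{eq:L}.
\end{IEEEproof}

\subsection{Side Information}

Suppose now that the baseline is an adversary who observes $Z$.

\begin{Definition}[Relative Maximal Leakage]
For a joint distribution $P_{XYZ}$, let
\begin{align*}
\cL(X\to Y\,\|\,Z)&=\sup_{U-X-(Y,Z)}\big\{H_\infty(U|Z)-H_\infty(U|Y)\big\},\\
\cL_r(X\to Y\,\|\,Z)&=\sup_{U-X-(Y,Z):\ H_\infty(U|Z)\ge r}\big\{r-H_\infty(U|Y)\big\}.
\end{align*}
\end{Definition}

The conditional leakage left uncharacterized in~\cite{IWK} is $\cL(X\to(Y,Z)\,\|\,Z)$.

\begin{Theorem}\label{thm:side}
For every $P_{XYZ}$ on finite alphabets,
\[
\cL(X\to Y\,\|\,Z)=\log\min_T\max_{x,y:\,P_{XY}(x,y)>0}\frac{P_{Y|X}(y|x)}{\sum_zP_{Z|X}(z|x)T(y|z)},
\]
where $T$ ranges over channels from $\mathcal Z$ to $\mathcal Y$.
\end{Theorem}

For constant $Z$, the optimal $T$ is $\nu^\star$ and the theorem reduces to \eqref{eq:IWK}.

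\begin{IEEEproof}
Write $P^T(x,y)=\sum_zP_{XZ}(x,z)T(y|z)$. The minimum in the statement is the least $\lambda$, say $\lambda^\star$, such that $P_{XY}\le\lambda P^T$ entrywise for some $T$. This is a linear program in $\lambda$ and $\lambda T$.

An adversary who holds $Z$ can pass it through an optimal $T$ and use the estimator designed for $Y$. This loses at most a factor $\lambda^\star$, which proves the upper bound.

For the lower bound, let $0<\lambda<\lambda^\star$, and let $g$ range over probability vectors on $\mathcal X\times\mathcal Y$. By compactness,
\[
\min_T\max_g\sum_{x,y}g(x,y)\big(P_{XY}(x,y)-\lambda P^T(x,y)\big)>0.
\]
By the minimax theorem, a single $g$ works for all $T$. That is,
\begin{equation}\label{eq:sep}
\sum_{x,y}g(x,y)P_{XY}(x,y)>\lambda\sum_z\max_y\sum_xP_{XZ}(x,z)g(x,y).
\end{equation}
Give $U$ one label for each $y$, set $P_{U|X}(y|x)=g(x,y)$, and pad with $N$ labels. The guess $U=Y$ succeeds with probability equal to the left side of \eqref{eq:sep}. Any guess from $Z$ succeeds with probability at most $1/N$ plus the sum over $z$ on the right side. For large $N$, the ratio of the two exceeds $\lambda$.
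\end{IEEEproof}

\begin{Corollary}\label{cor:side}
On finite alphabets:
\begin{enumerate}
\item $\cL(X\to Y\|Z)=0$ if and only if $P_{Y|X}$ is a degraded version of $P_{Z|X}$ on $\mathrm{supp}(X)$.
\item (\emph{Additivity}) For independent triples, $\cL(X^n\to Y^n\|Z^n)=\sum_i\cL(X_i\to Y_i\|Z_i)$.
\end{enumerate}
\end{Corollary}

\begin{IEEEproof}
Two probability distributions with $P_{XY}\le P^T$ are equal, which gives 1). For 2), products of secrets give one inequality, and products of channels $T$ give the other.
\end{IEEEproof}

\begin{Example}
Let $X$ be a uniform bit, and let $Y$ and $Z$ be its outputs through independent BSCs with parameter $p\in(0,1/2)$. Then
\[
\cL(X\to(Y,Z)\,\|\,Z)=\log\big((1-p)(1+2p)\big).
\]
For the upper bound, let $T$ map $z$ to $(z,z)$ with probability $1/(1+2p)$, and to each unequal pair with probability $p/(1+2p)$. For the lower bound, let $U=X$ with probability $1/(2-p)$, and let $U$ be an erasure symbol otherwise. The leakage vanishes as $p\to0$, since a second look at a nearly known bit is of little use. The conditional leakage of~\cite[Theorem~6]{IWK} is $\log(2(1-p))$, which tends to $\log 2$.
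\end{Example}

\subsection{General Alphabets}

\begin{Theorem}\label{thm:general}
Let $P_{XY}$ be any probability measure on a product of two measurable spaces. For every $R\ge0$,
\[
\lim_{n\to\infty}\frac1n\cL_{nR}(X^n\to Y^n)=\sup_n\frac1n\cL_{nR}(X^n\to Y^n)=\overline L(R).
\]
\end{Theorem}

The proof, in Appendix~\ref{app:var}, applies Theorem~\ref{thm:main} to all quantizations and passes to a limit.

\section{Gaussian Side Channel}\label{sec:gauss}

In the Gaussian model, the entropy constraint and the side information can be handled simultaneously.

\subsection{Problem Setup and Statement of Result}

Let $X\sim\mathcal N(0,1)$, $Y=\sqrt S\,X+N$, and $Z=\sqrt{S'}\,X+N'$. Here $N$ and $N'$ are standard normal and independent of $X$, and $0\le S'<S$. The case $S'=0$ is that of no side information. If an adversary who holds $Z$ takes a second measurement with independent noise and signal-to-noise ratio $S''$, a sufficient statistic for the two has $S=S'+S''$.

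The answer is parametrized by $M\ge1$. For $k\ge0$, define
\[
\sigma_M(k)=\frac{M^2k^2(1+k)}{(1+2k)(1+Mk)},\qquad
\epsilon_M(k)=\frac12\log\frac{M(1+k)}{1+Mk}-\frac{k(M-1)}{2(1+2k)(1+Mk)}.
\]
Let $v>0$ and $k,k'\ge0$ solve
\begin{equation}\label{eq:system}
\sigma_M(k)=vS,\qquad\sigma_M(k')=vS',\qquad v=1+\frac{M-1}{2(1+Mk)(1+Mk')},
\end{equation}
and put
\[
d=\tfrac12(v-1-\log v),\qquad R_M=d+\epsilon_M(k').
\]

The solution exists, is unique, and is continuous in $M$. Indeed, $\sigma_M$ increases strictly from $0$ to $\infty$, so the first two equations make $k>k'$ nondecreasing functions of $v$. The right side of the third equation is then nonincreasing in $v$.

Moreover, $R_M$ takes every value in $[0,\infty)$. We have $R_1=0$ and $\epsilon_M\ge-1/2$, so it suffices to show that $v\to\infty$ as $M\to\infty$. If $v$ stayed bounded along a sequence, so would $Mk$ and $Mk'$, contradicting the third equation.

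\begin{Theorem}\label{thm:gauss}
For every $M\ge1$,
\[
\lim_{n\to\infty}\frac1n\cL_{nR_M}(X^n\to Y^n\,\|\,Z^n)=\epsilon_M(k')-\epsilon_M(k).
\]
The right side is an upper bound for every $n$.
\end{Theorem}

\begin{Remark}
As $M\to\infty$, \eqref{eq:system} gives $k\to0$, $Mk/v\to S$, and $Mk'/v\to S'$. Hence the leakage rate tends to $\frac12\log(S/S')$ if $S'>0$. If $S'=0$, it equals $\frac12\log(2eSR_M)+o(1)$. The infinite maximal leakage of the Gaussian channel is thus approached only logarithmically in the entropy of the secret.
\end{Remark}

The converse uses the following inequality, proved in Appendix~\ref{app:gauss}. Let $\E_\kappa$ denote expectation over standard normal vectors $G_1,G_2\in\mathbb R^n$ that are jointly Gaussian with cross-covariance $\kappa I$.

\begin{Lemma}\label{lem:two}
Let $0\le\kappa'<\kappa<1$, and put
\[
\beta=\frac{(1-\kappa)(1+\kappa')}{(1+\kappa)(1-\kappa')},\qquad t=\frac{1-\beta}2.
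\]
For all measurable $f_1,f_2,g_1,g_2\ge0$ on $\mathbb R^n$,
\[
\E_\kappa\Big[\big(f_1(G_1)f_2(G_2)\big)^\beta\big(g_1(G_1)g_2(G_2)\big)^t\Big]
\le\Big(\E_{\kappa'}\big[f_1(G_1)f_2(G_2)\big]\Big)^\beta\big(\E g_1(G_1)\,\E g_2(G_2)\big)^t.
\]
\end{Lemma}

For $\kappa'=0$ and $f_i=g_i$, this is Nelson's inequality~\cite{Nelson} with equal exponents.

\subsection{Notation}

Fix $M$ and set
\[
\kappa=\frac k{1+k},\quad\lambda=\frac1{1+\kappa},\quad\eta=\frac{M(1+k)}{1+Mk},\quad
\zeta=\frac{k(M-1)}{(1+2k)(1+Mk)},\quad\epsilon=\epsilon_M(k)=\frac{\log\eta-\zeta}2.
\]
Primes denote the same quantities formed from $k'$. By the first two equations of \eqref{eq:system}, we may rescale the three variables so that
\[
X\sim\mathcal N(0,M/v),\qquad Y|X\sim\mathcal N\big(\kappa\eta X,\ \eta(1-\kappa^2)\big),\qquad Z|X\sim\mathcal N\big(\kappa'\eta'X,\ \eta'(1-\kappa'^2)\big).
\]

Let $\phi$ be the density of $\mathcal N(0,I_n)$, and let $\mu$ denote both $\mathcal N(0,MI_n)$ and its density. Let $\phi_\kappa$ be the density of $(G_1,G_2)$, and define
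\[
K_\kappa(x,y)=\frac{\phi_\kappa(x,y)}{(\phi(x)\phi(y))^\lambda}
=\Big(\frac{(2\pi)^{\lambda-1}}{\sqrt{1-\kappa^2}}\Big)^n\exp\Big(-\frac{\kappa\|x-y\|^2}{2(1-\kappa^2)}\Big).
\]
This kernel is translation invariant. In terms of it, Nelson's inequality states that, for $F,H\ge0$ and $0\le\kappa<1$,
\begin{equation}\label{eq:nelson}
\iint K_\kappa(x,y)\big(F(x)H(y)\big)^\lambda\,dx\,dy\le\Big(\int F\int H\Big)^\lambda.
\end{equation}

Direct expansion gives $\lambda(1+\kappa\eta)=1+\zeta$ and
\[
\frac{\|y-\kappa\eta x\|^2}{\eta(1-\kappa^2)}=\frac{\kappa\|x-y\|^2}{1-\kappa^2}+\frac{\lambda(\|y\|^2-\kappa\eta\|x\|^2)}M .
\]
The density of $(X^n,Y^n)$ is therefore
\begin{align}
p(x,y)&=K_\kappa(x,y)\big(\mu(x)\mu(y)\big)^\lambda e^{n\psi(x)},\label{eq:factor}\\
\psi(x)&=\Big(\lambda-\frac12\Big)\log M-d-\epsilon+\frac{1+\zeta-v}2\Big(\frac{\|x\|^2}{nM}-1\Big).\label{eq:psi}
\end{align}
The density $p'$ of $(X^n,Z^n)$ is given by the primed versions of these formulas, with the same $M$, $v$, and $d$.

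\subsection{Achievability Proof of Theorem~\ref{thm:gauss}}

For $M=1$ a constant secret suffices, so assume $M>1$. Fix $\delta>0$, let $B\sim\mathcal N(0,(M-1)I_n)$, and put $m=M^{n/2}e^{-n\delta}$. Define
\[
h_b(y)=\ind\{\phi(y-b)\ge m\mu(y)\},\qquad
g_b(x)=h_b(x)\,\ind\Big\{\Big|\frac{\|x\|^2}{nM}-1\Big|\le\delta\Big\}.
\]
We have $h_b(y)\le\phi(y-b)/(m\mu(y))$ and $\E\phi(y-B)=\mu(y)$. Hence the hypotheses of Lemma~\ref{lem:sample} hold, and also $\mu(g_b)\le1/m$.

To estimate $V$, let $Q$ be the law under which $(X^n,Y^n)=(B+G_1,B+G_2)$, with $(G_1,G_2)\sim\phi_\kappa$ independent of $B$. By the law of large numbers, $g_B(X^n)h_B(Y^n)=1$ with $Q$-probability tending to one. By \eqref{eq:factor} and translation invariance,
\[
\frac1n\log\frac{p(X^n,Y^n)}{\phi_\kappa(X^n-B,Y^n-B)}
=\psi(X^n)+\frac\lambda n\log\frac{\mu(X^n)\mu(Y^n)}{\phi(G_1)\phi(G_2)}
\longrightarrow-\frac12\log M-d-\epsilon
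\]
in $Q$-probability. A change of measure gives $V\ge e^{-n(d+\epsilon+2\delta)}$ for large $n$. Let $\bar g_u$ be the functions supplied by Lemma~\ref{lem:sample}.

Now consider any estimator based on $Z^n$, and let $\chi_u$ be the indicator of the set on which it outputs $u$. Then
\begin{align*}
\sum_u\iint p'(x,z)\bar g_u(x)\chi_u(z)\,dx\,dz
&\stackrel{(a)}\le M^{n(\lambda'-1/2)}e^{-n(R_M-O(\delta))}\sum_u\big(\mu(\bar g_u)\mu(\chi_u)\big)^{\lambda'}\\
&\stackrel{(b)}\le e^{-n(R_M-O(\delta))}\sum_u\mu(\bar g_u)^{1-\lambda'}\mu(\chi_u)^{\lambda'}\\
&\stackrel{(c)}\le e^{-n(R_M-O(\delta))}.
\end{align*}
Step (a) uses the primed forms of \eqref{eq:nelson}--\eqref{eq:psi}, the bound $\bar g_u\le\bar g_u^{\lambda'}$, and the restriction on $\|x\|$. Step (b) uses $\mu(\bar g_u)^{2\lambda'-1}\le m^{1-2\lambda'}$, which holds since $\lambda'>1/2$. Step (c) is H\"older's inequality. The implied constants do not depend on $n$.

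Multiply all $\bar g_u$ by a suitable factor $e^{-O(n\delta)}$ and pad. The resulting secret has $H_\infty(U|Z^n)\ge nR_M$ and $H_\infty(U|Y^n)\le n(d+\epsilon+O(\delta))$ for large $n$. Letting $\delta\to0$ gives the lower bound $\epsilon'-\epsilon$.

\subsection{Converse Proof of Theorem~\ref{thm:gauss}}

The exponent in Lemma~\ref{lem:two} is $\beta=(1+2k')/(1+2k)$. Since $\lambda-\frac12=\frac1{2(1+2k)}$, we have
\[
\lambda-\tfrac12=\beta\big(\lambda'-\tfrac12\big),\qquad\text{that is,}\qquad\lambda=\beta\lambda'+t.
\]
The third equation of \eqref{eq:system} gives
\[
\zeta-\beta\zeta'=\frac{(M-1)(k-k')}{(1+2k)(1+Mk)(1+Mk')}=(1-\beta)(v-1).
\]
So the terms in $\|x\|^2$ cancel in $\psi-\beta\psi'$, and by \eqref{eq:psi} this difference is the constant $c_0=\beta R_M-(d+\epsilon)$.

Given a secret and an estimator, let $g_u=P_{U|X^n}(u|\cdot)$ and $h_u=\ind\{\hat u(\cdot)=u\}$. Apply Lemma~\ref{lem:two} to
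\[
f_1=g_u\,e^{n\psi'}\Big(\frac\mu\phi\Big)^{\lambda'},\qquad f_2=h_u\Big(\frac\mu\phi\Big)^{\lambda'},
\]
with $g_u\mu/\phi$ and $h_u\mu/\phi$ as the other two functions. By \eqref{eq:factor} and $g_uh_u\le(g_uh_u)^{\beta+t}$, it yields
\[
\E[g_u(X^n)h_u(Y^n)]\le e^{nc_0}\big(\E[g_u(X^n)h_u(Z^n)]\big)^\beta\mu(g_u)^t\mu(h_u)^t.
\]
Sum over $u$ and use H\"older's inequality with $\beta+2t=1$. This gives
\[
\Pr(U=\hat u(Y^n))\le e^{nc_0}\Pr(U=\hat u(Z^n))^\beta.
\]
If $H_\infty(U|Z^n)\ge nR_M$, the right side is at most $e^{-n(d+\epsilon)}$. Hence $nR_M-H_\infty(U|Y^n)\le n(\epsilon'-\epsilon)$. \hfill$\blacksquare$

\section{Discussion}\label{sec:disc}

Maximal leakage depends on $P_X$ only through its support. The function $L$ shows where the rest of $P_X$ enters. It governs how much entropy a secret needs before it can suffer the worst-case loss, and how much smaller secrets can lose.

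Two limitations should be noted. First, for a single observation, $L(r)$ is proved to be an upper bound on $\cL_r(X\to Y)$, and its tightness is asymptotic. We do not determine the coefficient of the logarithmic term in Theorem~\ref{thm:main}. Second, with noisy side information, we have determined the unconstrained leakage for all finite sources, and the leakage at every rate for the scalar Gaussian model. We do not have a single-letter formula for $\cL_{nR}(X^n\to Y^n\|Z^n)$ at all rates for a general finite source. In both solved cases, the converse needs only an adversary who processes $Z^n$ letter by letter and then reuses the estimator designed for $Y^n$. We see no reason for this to suffice in general.

\appendices

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{enumerate}
\item The upper bound holds because $H_\infty(U|Y)\ge0$. For the lower bound, pad the single constant function $e^{-r}$.
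\item A secret of a function of $X$ is a secret of $X$. An estimator based on a function of $Y$ is an estimator based on $Y$.
\item Let $H_\infty(U)\ge r$ and $r'>r$. Multiply $P_{U|X}$ by $e^{r-r'}$ and pad. The new secret has min-entropy at least $r'$, and its conditional min-entropy exceeds that of $U$ by at most $r'-r$. Hence $\cL_r\le\cL_{r'}$. Clearly $\cL_r\le\cL$, and each $U$ is admissible at $r=H_\infty(U)$, so $\sup_r\cL_r=\cL$.
\end{enumerate}

\subsection{Proof of Corollary~\ref{cor:prop}}

By \eqref{eq:dual}, $L$ is an infimum of nondecreasing affine functions. The bounds $0\le L(R)\le R$ follow from Lemma~\ref{lem:basic} and Theorem~\ref{thm:main}, and 2) is the case $n=1$ of the theorem. Next,
\begin{align*}
I_Y-D_W&=H_Q(Y)-I_Q(X;Y|A)+\E_Q\log W(Y|X)\\
&=I_\infty(X;Y)-D(Q_Y\|\nu^\star)-I_Q(X;Y|A)-\E_Q\log\frac{W(Y|x^\star(Y))}{W(Y|X)}.
\end{align*}
The three subtracted terms are nonnegative, so $L(R)\le I_\infty(X;Y)$. They vanish when $Q_Y=\nu^\star$ and $A=X=x^\star(Y)$. For this choice, $I_X=I_Y=H_Q(X)$ and $D_X+H_Q(X)=R^\star$. Hence $L(R)=I_\infty(X;Y)$ for $R\ge R^\star$.

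Conversely, suppose that $L(R)=I_\infty(X;Y)$ and that the maximizers are unique. At an optimal $Q$, the three terms vanish, and so does the positive part in \eqref{eq:L}. Thus $Q_Y=\nu^\star$, $X=x^\star(Y)$, and $H_Q(X|A)=I_Q(X;Y|A)=0$. It follows that $R\ge D_X+I_X=R^\star$.

\subsection{Proof of the Formula in Example~\ref{ex:bsc}}

The number $N_\lambda$ is the maximum of $\E[F(X)^\lambda F(Y)^\lambda]$ over $F\ge0$ with $\E F(X)=1$.

Take $s=t=1-\lambda$ and let $\mu,\nu$ be uniform. Write $f^\beta g^t=F^\lambda$. H\"older's inequality gives $(\E F)^\lambda\le(\E f)^\beta(\E g)^t$. The matrix $P_{XY}$ is positive semidefinite, so the Cauchy--Schwarz inequality gives $\E[F(X)^\lambda h(Y)^\lambda]\le N_\lambda(\E F\,\E h)^\lambda$. Hence $\Lambda_{s,t}\le\log N_\lambda$, which proves the upper bound.

For the lower bound, take any $(s,t)\in\Delta$ and put $\lambda=1-(s+t)/2$. Let $F$ attain $N_\lambda$, and let $q(x,y)\propto P_{XY}(x,y)F(x)^\lambda F(y)^\lambda$. Obtain $Q$ by adding an independent uniform bit $A$, modulo two, to both coordinates of a sample from $q$. Then $D_X=0$ and $I_X=I_Y=D(q_X\|P_X)$, so
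\[
J_{s,t}(Q)=2\lambda D(q_X\|P_X)-D(q\|P_{XY})\ge2\lambda\,\E_q\log F(X)-D(q\|P_{XY})=\log N_\lambda .
\]
Lemma~\ref{lem:dual} completes the proof.

\section{Proofs for Section~\ref{sec:var}}\label{app:var}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $\ell=\liminf_n\frac1n\cL_{nR}(X^n\to Y^n)$, which is at most $R$. By Lemma~\ref{lem:conv}, it suffices to show that $\overline L(R)\le\ell+\delta$ for every $\delta>0$.

Let $\pi$ be a pair of finite measurable partitions of $\mathcal X$ and $\mathcal Y$. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:main}, the quantity \eqref{eq:dual} for the quantized pair is at most $\ell$. So there are $s_\pi,t_\pi,\mu_\pi,\nu_\pi$ for which \eqref{eq:BL} holds for all test functions constant on the cells, with
\begin{equation}\label{eq:Cpi}
\log C=\ell+\delta-(s_\pi+t_\pi)R.
\end{equation}
Regard $\mu_\pi$ and $\nu_\pi$ as measures on the original spaces by placing the mass of each cell at one of its points.

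The pairs $\pi$ are directed by refinement. By Tychonoff's theorem, there is a subnet along which $(s_\pi,t_\pi)$ converges to some $(s,t)$, and $\mu_\pi,\nu_\pi$ converge on every measurable set. The limits $\mu,\nu$ are finitely additive probabilities. Any simple function is eventually constant on the cells. Hence \eqref{eq:BL} holds for all simple test functions, with $s,t,\mu,\nu$ and the limit of the constant in \eqref{eq:Cpi}.

It remains to make $\mu$ and $\nu$ countably additive. By the theorem of Yosida and Hewitt~\cite{YH}, $\mu=\mu_c+\mu_p$, where both parts are nonnegative, $\mu_c$ is countably additive, and there are sets $E_j$ with $P_X(E_j)\to0$ and $\mu_p(E_j^c)=0$. Let $g_j$ equal $1/j$ on $E_j$ and $g$ elsewhere. Then $\mu(g_j)\le\mu_c(g)+1/j$. Modify $h$ in the same way, using the decomposition of $\nu$.

As $j\to\infty$, the left side of \eqref{eq:BL} for $(f,g_j,h_j)$ converges to its value for $(f,g,h)$. So \eqref{eq:BL} holds, with the same constant, for the countably additive probability measures
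\[
\mu_c+(1-\mu_c(\mathcal X))P_X\qquad\text{and}\qquad\nu_c+(1-\nu_c(\mathcal Y))P_Y.
\]
Uniform approximation extends it to all test functions. Therefore $(s+t)R+\Lambda_{s,t}\le\ell+\delta$.

\section{Proofs for Section~\ref{sec:gauss}}\label{app:gauss}

\subsection{Proof of Lemma~\ref{lem:two}}

We differentiate along the Ornstein--Uhlenbeck semigroup, as in Gross's proof of Nelson's inequality~\cite{Gross}. The role of the logarithmic Sobolev inequality is played by \eqref{eq:energy} below. Estimates of this kind, comparing the time derivative of an entropic transport cost with the cost itself, are studied by Conforti and Tamanini~\cite{CT}. We need the exact factor $\sinh\tau$ and prove it directly.

By monotone convergence, we may assume that the four functions are bounded. After adding a small constant and convolving with a narrow Gaussian, we may also assume that they are bounded away from zero and smooth with bounded derivatives. Bounded convergence undoes both changes. For such functions, the case $\kappa'=0$ follows by continuity, so let $\kappa'>0$.

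Let $\gamma=\mathcal N(0,I_n)$. Let $T_r$ be the semigroup with generator $\mathsf A=\nabla^2-x\cdot\nabla$, and let $P_\tau$ be the law of $(G_1,G_2)$ with correlation $e^{-\tau}$.

{\bf Step 1.} Let $F,H$ be functions of the above kind and fix $\tau>0$. Put $\Psi=\int F\,T_\tau H\,d\gamma$, and let $\dot\Psi$ be its derivative in $\tau$ with $F$ and $H$ held fixed. Let $Q$ have density $F(x)H(y)/\Psi$ with respect to $P_\tau$, and let $Q_1,Q_2$ be its marginals. We claim that
\begin{equation}\label{eq:energy}
-\sinh(\tau)\frac{\dot\Psi}\Psi\le D(Q\|P_\tau)-\frac12D(Q_1\|\gamma)-\frac12D(Q_2\|\gamma).
\end{equation}

For $0\le r\le\tau$, let $F_r=T_rF$ and $H_r=T_{\tau-r}H$, and define
\[
J_1(r)=\int\frac{\|\nabla F_r\|^2}{F_r}H_r\,d\gamma,\qquad
J_2(r)=\int\frac{\|\nabla H_r\|^2}{H_r}F_r\,d\gamma.
\]
The operator $\mathsf A$ is symmetric, and $\mathsf A(F\log F)=(1+\log F)\mathsf AF+\|\nabla F\|^2/F$. Hence
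\[
\frac d{dr}\int(F_r\log F_r)H_r\,d\gamma=-J_1(r).
\]
Integrate over $r$ and use $dQ_2/d\gamma=H\,T_\tau F/\Psi$. Together with the symmetric computation, this gives
\begin{equation}\label{eq:ints}
\int_0^\tau J_1=\Psi\big(D(Q\|P_\tau)-D(Q_2\|\gamma)\big),\qquad
\int_0^\tau J_2=\Psi\big(D(Q\|P_\tau)-D(Q_1\|\gamma)\big).
\end{equation}
This proves \eqref{eq:energy} if $\dot\Psi\ge0$, so assume $\dot\Psi<0$. For every $r$, the Cauchy--Schwarz inequality gives
\[
0<-\dot\Psi=\int\nabla F_r\cdot\nabla H_r\,d\gamma\le\sqrt{J_1(r)J_2(r)}.
\]

Since $\nabla T_\delta F=e^{-\delta}T_\delta\nabla F$, the same inequality gives
\[
\frac{\|\nabla T_\delta F\|^2}{T_\delta F}\le e^{-2\delta}\,T_\delta\Big(\frac{\|\nabla F\|^2}F\Big).
\]
Applying this to $F_r$ and to $H_{r+\delta}$, we get $J_1(r+\delta)\le e^{-2\delta}J_1(r)$ and $J_2(r+\delta)\ge e^{2\delta}J_2(r)$. The continuous function $\xi=\frac12\log(J_2/J_1)$ thus increases at rate at least $2$. So there is $r_0\in[0,\tau]$ with $|\xi(r)|\ge2|r-r_0|$ for all $r$: take the zero of $\xi$, or the appropriate endpoint if there is none. Then
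\[
\int_0^\tau\frac{J_1+J_2}2=\int_0^\tau\sqrt{J_1J_2}\,\cosh\xi
\ge-\dot\Psi\,\frac{\sinh(2r_0)+\sinh(2\tau-2r_0)}2\ge-\dot\Psi\sinh\tau,
\]
where the last step is the convexity of $\sinh$ on $[0,\infty)$. With \eqref{eq:ints}, this proves \eqref{eq:energy}.

{\bf Step 2.} Normalize so that $\gamma(g_1)=\gamma(g_2)=1$. Let $\tau'=-\log\kappa'$. For $0<\tau\le\tau'$, put
\[
b=b(\tau)=\frac{\tanh(\tau/2)}{\tanh(\tau'/2)},\qquad F=f_1^{\,b}g_1^{(1-b)/2},\qquad H=f_2^{\,b}g_2^{(1-b)/2},\qquad
\Gamma(\tau)=\frac1b\log\Psi .
\]
We have $\frac d{d\tau}\log b=1/\sinh\tau$ and $b\,\partial_b\log F=\log F-\frac12\log g_1$, and likewise for $H$. Therefore
\[
b\,\frac{d\Gamma}{d\tau}=\frac{\dot\Psi}\Psi+\frac1{\sinh\tau}\Big(D(Q\|P_\tau)-\frac12Q_1(\log g_1)-\frac12Q_2(\log g_2)\Big).
\]
Since $Q_i(\log g_i)\le D(Q_i\|\gamma)$, the right side is nonnegative by \eqref{eq:energy}. Hence $\Gamma(-\log\kappa)\le\Gamma(\tau')$. Because $b(-\log\kappa)=\beta$ and $b(\tau')=1$, this is the assertion of the lemma. \hfill$\blacksquare$

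\end{document}
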